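\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rp}{\mathcal{R}^{\perp}}
\newcommand{\Rt}{\widetilde{\mathcal{R}}^{\perp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}[2]{\Vert #1\Vert_{L^{#2}_{uloc}}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\title{Global existence for the dissipative critical SQG equation in $L^2_{uloc}$, and norm inflation below $L^2_{uloc}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract:} We prove that every initial datum in $L^2_{uloc}(\RR^2)$ gives rise to a global solution of the critical dissipative surface quasi-geostrophic equation. No smallness, boundedness, oscillation or symmetry is assumed. The solution is bounded and classical for positive times, and its $L^2_{uloc}$ norm is bounded uniformly in time. In particular, Lazar's solutions with data in $\Lambda^s(H^s_{uloc})\cap L^\infty$ can be constructed globally for all $0<s<1$, and without the $L^\infty$ hypothesis. The exponent $2$ is optimal: for $1\le p<2$, smooth compactly supported data which are arbitrarily small in $L^p_{uloc}$ can become arbitrarily large in that space in an arbitrarily short time. The first result comes from an energy inequality whose weight is built from the dissipation of the solution. The second one is obtained by focusing many fast dipoles.

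\section{Introduction}

We consider the critical dissipative surface quasi-geostrophic equation in $\RR^2$,
\[
(SQG):\quad\left\{
\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta+\Lambda\theta=0,\\
&u=\Rp\theta=(-\partial_2\Lambda^{-1}\theta,\ \partial_1\Lambda^{-1}\theta),\\
&\theta(0,x)=\theta_0(x),
\end{aligned}\right.
\]
where
\[
\Lambda\theta(x)=(-\Delta)^{1/2}\theta(x)=\frac1{2\pi}\,P.V.\int_{\RR^2}\frac{\theta(x)-\theta(y)}{|x-y|^3}\,dy .
\]
Its inviscid version was proposed by Constantin, Majda and Tabak \cite{CMT} as a model for front formation and as an analogue of the 3D Euler equation.

The theory is well developed for decaying or periodic data. Global weak solutions were constructed by Resnick \cite{Res} in $L^2$, and by Marchand \cite{Mar} in $\dot H^{-1/2}$ and in $L^p$, $p>4/3$. Caffarelli and Vasseur \cite{CV} proved that $L^2$ data are instantly regularized. Kiselev, Nazarov and Volberg \cite{KNV} proved global regularity for smooth periodic data, and their method was carried to the whole plane by Abidi and Hmidi \cite{AH} and by Dong and Du \cite{DD}. Another proof is due to Constantin and Vicol \cite{CoV}.

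For data which do not decay, the natural energy space is $L^2_{uloc}$, as in the work of Lemari\'e-Rieusset \cite{PGLR} on the Navier-Stokes equations. Lazar studied $(SQG)$ for $\theta_0=\Lambda^sw_0\in\Lambda^s(H^s_{uloc})\cap L^\infty$. He obtained global weak solutions $\theta=\Lambda^sw$, with an exponential bound on $w$, for $1/2<s<1$ in \cite{Laz1} and for $1/4\le s\le1/2$ in \cite{Laz2}. For $0<s<1/4$ the solutions of \cite{Laz2} are local in time. Albritton and Bradshaw \cite{AB} considered data with an $m$-fold rotational symmetry. They constructed global smooth solutions for bounded data, and global weak solutions when $\sup_{r\ge1}r^{-2}\int_{B(0,r)}|\theta_0|^p<\infty$ for some $p>2$. They trace the restriction $p>2$ to the energy flux $u\theta^2$, and leave open the smoothing of unbounded data. Non-decaying solutions of the inviscid and sub-critical equations are studied in \cite{ACEK,AACK1,AACK2}, always with a bounded temperature.

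Here we work in the full space $L^2_{uloc}$. One difficulty is that the Riesz transforms are then defined only up to a constant. This is dealt with by a Serfati identity, as in \cite{Ser,ACEK,AACK2}. The main difficulty is that, without a bound in $L^\infty$, the flux $u\theta^2$ is exactly as strong as the dissipation. The usual local energy estimate therefore closes only for small data, and shortening the time interval does not help.

The following picture, which is only a motivation, explains our results. A dipole of amplitude $A$ and width $d$ has speed $A$ and lifetime $d$, so it covers a distance $Ad$. If its $L^p$ norm is $1$, this distance is $d^{1-2/p}$. When $p<2$, very remote dipoles can thus be brought together almost instantly. When $p=2$, a packet of energy $e$ dissipates about $\sqrt e$ per unit of distance, and one has to exclude that packets merge repeatedly in order to travel farther and farther. Now $\sqrt e$ is the critical cost for branched transport in the plane, at which the Lebesgue measure just fails to be transportable to a point (see Devillanova and Solimini \cite{DS}). We turn the corresponding logarithmic divergence into an a priori estimate.

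Sections 2 to 4 contain the function spaces, a flux inequality and the facts that we need about smooth decaying solutions. Global existence is proved in Section 5 and norm inflation in Section 6. Unless otherwise stated, $C$ and $c$ denote positive absolute constants whose value may change. We write $\mathcal D$ for the smooth compactly supported functions and $\Vert\cdot\Vert_p$ for the norm of $L^p(\RR^2)$.

In the statement below, a \emph{velocity} of $\theta_0$ is any determination of its Riesz transform, and $\Rp f$ is the limit of the truncated singular integrals (Definition \ref{vel}). The spaces $X_T$ and $X^s_T$ are the solution spaces of \cite{Laz1,Laz2}:
\[
X_T=L^\infty([0,T],L^2_{uloc})\cap(L^2_T\dot H^{1/2})_{uloc},\qquad
X^s_T=L^\infty([0,T],H^s_{uloc})\cap(L^2_T\dot H^{s+1/2})_{uloc}.
\]

\begin{theo}\label{main}
Let $\theta_0\in L^2_{uloc}(\RR^2)$, let $u_0$ be a velocity of $\theta_0$, and set $M=\max(2,\ul{\theta_0}{2})$. There is a pair $(\theta,u)\in\mathcal C([0,\infty),L^2_{loc})$ with initial value $(\theta_0,u_0)$ such that, for all $t>0$,
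\begin{equation}\label{eq}
\partial_t\theta+u\cdot\nabla\theta+\Lambda\theta=0,\qquad u(t)=u_0+\Rp(\theta(t)-\theta_0).
\end{equation}
It has the following properties.

$\bullet$ For $t>0$ the function $\theta$ is of class $\mathcal C^1$, and each of its space derivatives is bounded on $[t_0,\infty)\times\RR^2$ for every $t_0>0$. With $C_M=M^{CM^4}$, we have for all $t>0$ and $2\le p\le\infty$
\begin{equation}\label{bounds}
\ul{\theta(t)}{p}\le C_M\ul{\theta_0}{p},\qquad
\Vert\theta(t)\Vert_\infty\le C_M\Big(1+\frac1t\Big)\ul{\theta_0}{2}.
\end{equation}

$\bullet$ If $u_0\in L^2_{uloc}$, then $\theta\in X_T$ for all $T<\infty$ and
\begin{equation}\label{ubound}
\ul{u(t)}{2}\le2\ul{u_0}{2}+C(M)\log(2+t).
\end{equation}

$\bullet$ If $\theta_0=\Lambda^sw_0$ with $w_0\in H^s_{uloc}$ and $0<s<1$, we may take $u_0=\Rp\theta_0\in L^2_{uloc}$. Then $u=\Rp\theta$, and $\theta=\Lambda^sw$ with $w\in X^s_T$ for all $T<\infty$. Moreover
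\begin{equation}\label{wbound}
\Vert w(t)\Vert_{H^s_{uloc}}\le C(s,\Vert w_0\Vert_{H^s_{uloc}})\,\big(1+t\log(2+t)\big)^s .
\end{equation}
\end{theo}

\begin{theo}\label{sharp}
Let $1\le p<2$ and $\eps>0$. There is $\theta_0\in\mathcal D(\RR^2)$ whose global smooth solution satisfies
\[
\ul{\theta_0}{p}\le\eps\qquad\text{and}\qquad\sup_{0\le t\le\eps}\ul{\theta(t)}{p}\ge1/\eps .
\]
For $p=2$, the ratio $\sup_{t\le\eps}\ul{\theta(t)}{2}/\ul{\theta_0}{2}$ is unbounded on $\mathcal D(\RR^2)\setminus\{0\}$.
\end{theo}

\begin{remark}
The last point of Theorem \ref{main} improves the main theorem of \cite{Laz2}: the solutions are global for every $s$, the datum need not be bounded, the solutions are classical for $t>0$, and $w$ grows sublinearly instead of exponentially. The first point covers the limiting case $s=0$. Together, the two theorems show that the $L^p_{uloc}$ norm of a solution is controlled by that of its datum if and only if $p\ge2$.
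\end{remark}

\begin{remark}
By Theorem \ref{sharp}, the constant $C_M$ has to tend to infinity with $M$. We do not know its optimal growth. We make no claim of uniqueness. For $p<2$ we rule out a priori bounds, but not the existence of weak solutions.
\end{remark}

\section{The uniformly local spaces and the Riesz transforms}

We use the norms
\[
\ul{f}{p}=\sup_x\Vert f\Vert_{L^p(B(x,1))},\qquad
\Vert f\Vert^2_{(L^2_T\dot H^\sigma)_{uloc}}=\sup_x\int_0^T\!\!\int_{B(x,1)}|\Lambda^\sigma f|^2 .
\]
Convolution with $k\in L^1$ has norm at most $\Vert k\Vert_1$ on $L^p_{uloc}$. If $\phi>0$ and $|\nabla\phi|\le\phi$, then
\begin{equation}\label{slow}
\int\phi|f|^p\le C\ul{f}{p}^p\int\phi .
\end{equation}
For $\eta\in\mathcal D$ and $0<s<1$, the commutator $[\Lambda^s,\eta]$ maps $L^2_{uloc}$ into $L^2$. Cut-off functions may therefore be placed on either side of $\Lambda^s$, and (see \cite{Laz1})
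\begin{equation}\label{equiv}
\Vert w\Vert_{H^s_{uloc}}\approx\ul{w}{2}+\ul{\Lambda^sw}{2}.
\end{equation}

The kernel of $\Rp$ is $K(x)=(x_2,-x_1)/(2\pi|x|^3)$. Fix a radial $\chi\in\mathcal D(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$. For $r\ge1$ put $K_r=\chi(\cdot/r)K$, taken in the principal value sense, and $K^r=K-K_r$. The $L^2$ boundedness of singular integrals gives
\begin{equation}\label{near}
\Vert K_1*f\Vert_{L^2(B(z,1))}\le C\Vert f\Vert_{L^2(B(z,2))},\qquad
\ul{K_r*f}{2}\le C\log(2r)\ul{f}{2}.
\end{equation}
For $0<\sigma\le1$ we also have
\begin{equation}\label{far}
|\nabla K^r(x)|\le C(r+|x|)^{-3},\qquad
|\Lambda^\sigma K^r(x)|\le C_\sigma r^{-2-\sigma}(1+|x|/r)^{-2-\sigma/2}.
\end{equation}
To check the second bound, scale to $r=1$, use $|\nabla^jK^1|\le C_j(1+|x|)^{-2-j}$, and split the integral defining $\Lambda^\sigma$ at distance $(1+|x|)/2$ from $x$.

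\begin{defi}\label{vel}
For $f\in L^2_{uloc}$ let
\[
\Rt f(x)=K_1*f(x)+\int\big(K^1(x-y)-K^1(-y)\big)f(y)\,dy .
\]
A velocity of $f$ is a field $\Rt f+c$ with $c\in\RR^2$. We set $\Rp f=\lim_{r\to\infty}K_r*f$ whenever this limit exists in $L^2_{loc}$.
\end{defi}

By \eqref{near} and \eqref{far}, any velocity $u$ of $f$ can be written
\begin{equation}\label{split}
u=v+b,\qquad v=K_1*f,\qquad\Vert\nabla b\Vert_\infty\le C\ul{f}{2},
\end{equation}
and
\begin{equation}\label{loggrowth}
\Vert\Rt f\Vert_{L^2(B(x,1))}\le C\log(2+|x|)\ul{f}{2}.
\end{equation}
The gradient of $\Rt f-K_r*f$ is $O(1/r)$, so $\Rp f$ is a velocity of $f$ when it exists. For $f\in L^2$ it is the usual Riesz transform. If $f=\Lambda^sw$ with $w\in H^s_{uloc}$, then $(K_r-K_1)*f=\Lambda^s(K^1-K^r)*w$ and $\Vert\Lambda^sK^r\Vert_1\le C_sr^{-s}$. Hence
\begin{equation}\label{osc}
\Rp f=K_1*\Lambda^sw+\Lambda^sK^1*w\in L^2_{uloc}.
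\end{equation}
This is the field $\nabla^\perp\Lambda^{s-1}w$ used in \cite{Laz1,Laz2}.

\section{The dissipation density and a flux inequality}

Let
\[
D[f](x)=\frac1{2\pi}\int\frac{|f(x)-f(y)|^2}{|x-y|^3}\,dy .
\]
Then $2f\Lambda f=\Lambda(f^2)+D[f]$ (see \cite{CC,CoV}), and $\int D[f]=2\Vert\Lambda^{1/2}f\Vert_2^2\ge c\Vert f\Vert_4^2$ for $f\in H^{1/2}$.

\begin{lemm}\label{flux}
For every ball $B$ of radius $1$ and all functions $v,h$,
\[
\int_B|v|h^2\le C\Vert v\Vert_{L^2(B)}\int_B\big(h^2+D[h]\big).
\]
\end{lemm}
\begin{proof}
The left hand side is at most $\Vert v\Vert_{L^2(B)}\Vert h\Vert_{L^4(B)}^2$. We have $H^{1/2}(B)\subset L^4(B)$, and the squared Gagliardo seminorm of $h$ on $B$ is at most $2\pi\int_BD[h]$.
\end{proof}

\section{The equation with smooth and decaying initial data}

For $\theta_0\in\mathcal D$, the equation $(SQG)$ has a unique global solution which belongs to $\mathcal C^1([0,\infty),H^k)$ for all $k$ (see \cite{AH,DD}). Its $L^p$ norms, $1\le p\le\infty$, are non-increasing \cite{Res,CC}.

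We call $(\theta,u)$ a \emph{regular solution} if it is obtained from such a solution by a change of frame
\[
\theta(t,x)\mapsto\theta(t,x+X(t)),\qquad u(t,x)\mapsto u(t,x+X(t))-X'(t),\qquad X\in\mathcal C^1 .
\]
The transport-diffusion equation still holds, and $u(t)$ is a velocity of $\theta(t)$. We always decompose $u=v+b$ as in \eqref{split}. If $X'=b(t,X)$, the new field $b$ vanishes at the origin, and we say that the new solution is \emph{centered}. Since $b$ is Lipschitz, such a trajectory passes through every point of space-time.

Regular solutions satisfy
\begin{equation}\label{locen}
(\partial_t+u\cdot\nabla+\Lambda)\theta^2+D[\theta]=0 .
\end{equation}
If $\beta$ is convex and $\beta(0)=0$, the C\'ordoba-C\'ordoba inequality \cite{CC} gives, almost everywhere,
\begin{equation}\label{convex}
(\partial_t+u\cdot\nabla+\Lambda)\beta(\theta)\le0 .
\end{equation}

The next lemma is essentially known. The time dependent modulus of continuity is taken from \cite[Section 4]{Kis}, and the treatment of higher derivatives from \cite{CoV}. We give the proof because we need constants which depend on the $L^\infty$ norm alone.

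\begin{lemm}\label{smooth}
Let $\theta$ be a regular solution with $\Vert\theta(t_0)\Vert_\infty\le m$. Then $\Vert\nabla^k\theta(t)\Vert_\infty\le C(k,m,\sigma)$ for all $k\ge1$, $\sigma>0$ and $t\ge t_0+\sigma$.
\end{lemm}
\begin{proof}
We may assume that $u=\Rp\theta$ and $t_0=0$. In \cite{KNV} an unbounded concave modulus $\varpi$ is constructed, with $\varpi'(0)=1$ and $\varpi''(0+)=-\infty$, which has the following property (Sections 4 to 8 of that paper, after scaling). If $\theta(t)$ has modulus of continuity $\varpi(B\,\cdot)$, and $\theta(t,x)-\theta(t,y)=\varpi(\xi)$ with $\xi=B|x-y|>0$, then
\begin{equation}\label{knv}
\partial_t\theta(t,x)-\partial_t\theta(t,y)\le-cB\min(\xi^{1/2},\xi^{-1}).
\end{equation}
Take $B=B_0/t$. For small $t$ the function $\theta(t)$ obeys this modulus strictly. If it is ever lost, there is a first time of equality at two distinct points. This is the argument of \cite[Section 3]{KNV}, in which the uniform decay of $\theta$ at infinity replaces periodicity. At that time $\xi\le\varpi^{-1}(2m)$, and since $\varpi'\le1$ the left hand side of \eqref{knv} is at least $-\xi/t=-B\xi/B_0$. This is impossible if $B_0=B_0(m)$ is large. Thus $\Vert\nabla\theta(t)\Vert_\infty\le B_0/t$.

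Let $k\ge2$, and assume that the derivatives of order less than $k$ are bounded for $t\ge\sigma/2$. The constants below depend on these bounds. Put $F=\nabla^k\theta$ and $Y=\Vert F\Vert_\infty$. The nonlinear lower bound of \cite{CoV} reads $D[F]\ge c|F|^3/\Vert\nabla^{k-1}\theta\Vert_\infty$. Write $K=K_1+K^1$, use the cancellation of $K_1$, and move one derivative onto $K^1$. This gives
\[
|\nabla^ku|\le C+CD[F]^{1/2},\qquad|\nabla^ju|\le C\log(2+Y)\quad(1\le j<k).
\]
Differentiating the equation $k$ times, we find
\[
(\partial_t+u\cdot\nabla+\Lambda)|F|^2+\tfrac12D[F]\le C(1+Y^2)\log(2+Y).
\]
Evaluating at a maximum of $|F|$ yields $(Y^2)'\le C-cY^3$ for almost every $t\ge\sigma/2$. Hence $Y(t)$ is bounded for $t\ge\sigma$, independently of $Y(\sigma/2)$.
\end{proof}

\section{Global existence, the case $p\ge2$}

The core of Theorem \ref{main} is the following estimate, which is proved in Subsections \ref{s1} to \ref{s3}.

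\begin{prop}\label{apriori}
Let $M\ge2$. Every regular solution with $\ul{\theta_0}{2}\le M$ satisfies \eqref{bounds}.
\end{prop}

\subsection{A weighted energy inequality}\label{s1}

Let $L\ge M$. In this subsection $(\theta,u)$ is a centered regular solution such that
\begin{equation}\label{boot}
\ul{\theta_0}{2}\le M,\qquad\ul{\theta(t)}{2}\le L\quad\text{for }0\le t\le\tau .
\end{equation}
By \eqref{split}, $|b(t,x)|\le CL|x|$ on $[0,\tau]$. The local size of the solution is measured by
\[
\ell(x)=1+\sup_{0\le t\le\tau}\Vert\theta(t)\Vert_{L^2(B(x,3))}\le C_0L .
\]
By \eqref{near}, $\Vert v(t)\Vert_{L^2(B(z,1))}\le C\ell(x)$ for every $x\in B(z,1)$. We apply Lemma \ref{flux} on $B(z,1)$ and integrate in $z$. This gives an absolute constant $\kappa\in(0,1)$ such that, for all $h$ and all $t\le\tau$,
\begin{equation}\label{kappa}
\kappa\int\frac{|v|}{\ell}\,h^2\le\frac12\int\big(h^2+D[h]\big).
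\end{equation}
We set
\[
R=6C_0L/\kappa,\qquad\phi_\rho(x)=(1+|x|/\rho)^{-3}.
\]
Note that $R/L$ is an absolute constant.

\begin{lemm}\label{weighted}
Assume \eqref{boot} with $\tau\le R^{-6}$. Let $\rho\ge R$ and $\phi=\omega\phi_\rho$, where $\omega$ is Lipschitz and
\begin{equation}\label{omega}
R^{-1}\le\omega\le1,\qquad|\nabla\omega|\le\frac{\kappa}{2\ell}\,\omega,\qquad\omega=1\text{ outside }B(0,2R^2).
\end{equation}
Let $g$ be $\theta$, or $|\theta|^q$ with $q\ge1$, or $(|\theta|-k)_+$ with $k>0$. Then $h=\sqrt\phi\,g$ satisfies on $[0,\tau]$
\begin{equation}\label{w1}
\frac d{dt}\int h^2+\frac12\int D[h]\le CR^3\int h^2 ,
\end{equation}
and
\begin{equation}\label{w2}
\sup_{t\le\tau}\int\phi g(t)^2+\int_0^\tau\!\!\int\phi D[g]\le C\int\phi g(0)^2 .
\end{equation}
\end{lemm}
\begin{proof}
By the equation, or by \eqref{convex},
\[
\frac d{dt}\int\phi g^2+2\int\phi g\Lambda g\le\int g^2(v+b)\cdot\nabla\phi .
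\]
Since $|\nabla\phi_\rho|=3\phi_\rho/(\rho+|x|)$, the choice of $R$ and \eqref{omega} give
\[
|\nabla\phi|\le\kappa\phi/\ell\le\phi,\qquad|b|\,|\nabla\phi|\le CR^3\phi .
\]
By \eqref{kappa}, the right hand side is thus at most $\frac12\int D[h]+CR^3\int h^2$.

Put $\psi=\sqrt\phi$, and denote the point of evaluation by a subscript. We have
\[
(\phi_xg_x-\phi_yg_y)(g_x-g_y)=(h_x-h_y)^2-g_xg_y(\psi_x-\psi_y)^2
\]
and $\psi_x(g_x-g_y)=h_x-h_y-g_y(\psi_x-\psi_y)$. Therefore
\[
2\int\phi g\Lambda g\ge\int D[h]-\int g^2D[\psi],\qquad
\int\phi D[g]\le2\int D[h]+2\int g^2D[\psi].
\]
We claim that $D[\psi]\le C\phi_\rho\le CR\phi$. The region $|x-y|\le1$ contributes at most $C\phi(x)$ to $D[\psi](x)$, because $|\nabla\psi|\le\psi$. Elsewhere we use $(\psi_x-\psi_y)^2\le\phi_\rho(x)+\phi_\rho(y)$. Splitting at $|x-y|=(\rho+|x|)/2$, we get
\[
\int_{|x-y|>1}\frac{\phi_\rho(y)}{|x-y|^3}\,dy\le C\phi_\rho(x)+\frac{C\rho^2}{(\rho+|x|)^3}\le C\phi_\rho(x).
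\]
This proves the claim and \eqref{w1}. Since $R^3\tau\le1$, Gronwall's lemma gives \eqref{w2}.
\end{proof}

With $\omega=1$ and $\rho=R$, the lemma only gives $\int_{B(0,1)}\theta(\tau)^2\le CM^2L^2$, which does not improve \eqref{boot}. We shall construct a function $\omega$ which satisfies \eqref{omega}, equals $1$ near the origin, and is small on most of $B(0,R^2)$. The use of a maximal function to control a logarithm of a distance is reminiscent of Crippa and De Lellis \cite{CDL}.

\subsection{The bound in $L^2_{uloc}$}\label{s2}

\begin{prop}\label{key}
There is an absolute constant $C_1$ with the following property. Let $M\ge2$, $L=M^{C_1M^4}$ and $T_M=R^{-6}$. Then every regular solution with $\ul{\theta_0}{2}\le M$ satisfies $\ul{\theta(t)}{2}\le L$ on $[0,T_M]$.
\end{prop}
\begin{proof}
The norm $\ul{\theta(t)}{2}$ is continuous in time. It is thus enough to show that \eqref{boot} with $\tau\le T_M$ implies $\int_{B(x_0,1)}\theta(\tau)^2\le L^2/4$ for all $x_0$. Following the trajectory of $b$ through $(\tau,x_0)$, we may assume that the solution is centered and that $x_0=0$.

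\medskip\noindent{\it Step 1: most points see little dissipation.} Define a measure $\mu$ on $\RR^2$ by
\[
\mu(E)=\int_0^\tau\!\!\int_E\big(\theta^2+D[\theta]\big).
\]
From \eqref{w2} with $\omega=1$ and from \eqref{slow},
\begin{equation}\label{mu}
\mu(B(0,\rho))\le CM^2\rho^2\qquad\text{for all }\rho\ge R .
\end{equation}
Let $\lambda=AM^4$, where $A$ is a large absolute constant chosen at the end of the proof. The other constants do not depend on $A$. We call a point $y$ \emph{good} if
\[
\mu(B(y,r))\le\lambda r^2\qquad\text{for all }r\ge1,
\]
and we denote by $\mathcal B$ the set of the other points. Let $\rho\ge R$ and $y\in\mathcal B\cap B(0,\rho)$. For $A$ large, \eqref{mu} shows that any radius at which the condition fails is less than $\rho$. Vitali's covering lemma then gives
\begin{equation}\label{vitali}
|\mathcal B\cap B(0,\rho)|\le C\lambda^{-1}\mu(B(0,2\rho))\le CM^2\rho^2/\lambda .
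\end{equation}
Summing over $\rho=2^jR$, we obtain
\begin{equation}\label{bad}
\int_{\mathcal B}\phi_R\le CM^2R^2/\lambda .
\end{equation}

\noindent{\it Step 2: the energy does not accumulate near a good point.} Let $y$ be good with $|y|\le R^2$, and put
\[
a=\sup_{r\ge1}\ \sup_{t\le\tau}\ r^{-2}\int_{B(y,r)}\theta(t)^2\le CL^2 .
\]
For $r\ge1$ we test \eqref{locen} against $\eta=\chi((\cdot-y)/2r)$:
\[
\int_{B(y,r)}\theta(t)^2\le CM^2r^2+\frac Cr\int_0^\tau\!\!\int_{B(y,2r)}(|v|+|b|)\theta^2+\int_0^\tau\!\!\int|\Lambda\eta|\theta^2 .
\]
On $B(y,2r)$ we have $|b|\le CR^3r$. Also $|\Lambda\eta|\le Cr^{-1}\phi_r(\cdot-y)$. The terms containing $b$ and $\Lambda\eta$ are therefore bounded by $C\tau R^5r^2\le Cr^2$. For the remaining term we apply Lemma \ref{flux} and \eqref{near} on $B(z,1)$, and integrate over $z\in B(y,2r+1)$. This gives
\[
\frac1r\int_0^\tau\!\!\int_{B(y,2r)}|v|\theta^2
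\le\frac Cr\,\sup_{t\le\tau}\Vert\theta(t)\Vert_{L^2(B(y,5r))}\ \mu(B(y,4r))\le C\sqrt a\,\lambda r^2 .
\]
Hence $a\le CM^2+C\lambda\sqrt a$, and so $a\le C\lambda^2$. Taking $r=3+|x-y|$, we conclude that
\begin{equation}\label{cone}
\ell(x)\le C_2\lambda(1+|x-y|)\qquad\text{for all }x\in\RR^2,
\end{equation}
where $C_2\ge1$ is absolute. This bound does not involve $L$.

\medskip\noindent{\it Step 3: the weight.} Let $G$ be the set of good points with $2\sqrt R\le|y|\le R^2$. By \eqref{vitali} it is not empty if $A$ is large. Put $\delta(x)=\operatorname{dist}(x,G)$ and
\[
\omega=\min\Big(1,\frac{1+\delta}{\sqrt R}\Big)^\gamma,\qquad\gamma=\frac\kappa{2C_2\lambda}.
\]
By \eqref{cone}, $\ell\le C_2\lambda(1+\delta)$, so that $|\nabla\omega|\le\gamma\omega/(1+\delta)\le\kappa\omega/(2\ell)$. The other conditions in \eqref{omega} are clear. Moreover $\omega=1$ on $B(0,1)$ and $\omega=R^{-\gamma/2}$ on $G$.

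The integral of $\phi_R$ over $\{|x|<2\sqrt R\}\cup\{|x|>R^2\}$ is at most $CR$. Hence \eqref{w2} with $\rho=R$, together with \eqref{slow} and \eqref{bad}, gives
\begin{align*}
\int_{B(0,1)}\theta(\tau)^2\le CM^2\int\omega\phi_R
&\le CM^2\Big(R^{2-\gamma/2}+\frac{M^2R^2}\lambda+R\Big)\\
&\le C_3L^2\Big(M^2L^{-\gamma/2}+\frac1A\Big).
\end{align*}
We now fix $A\ge8C_3$, large enough for the previous steps. Then $\gamma=cM^{-4}$, so $L^{\gamma/2}=M^{cC_1/2}\ge8C_3M^2$ if $C_1$ is large. The right hand side is then at most $L^2/4$.
\end{proof}

\subsection{From $L^2_{uloc}$ to $L^\infty$}\label{s3}

We complete the proof of Proposition \ref{apriori} by a Nash-Moser type iteration. By Proposition \ref{key}, Lemma \ref{weighted} holds on $[0,T_M]$ in every centered frame. We use it with $\phi=\phi_R$. For $2\le p<\infty$ and $g=|\theta|^{p/2}$, inequalities \eqref{w2} and \eqref{slow} give
\begin{equation}\label{Lp}
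\ul{\theta(t)}{p}\le CR\ul{\theta_0}{p}\qquad(t\le T_M).
\end{equation}

Now let $g=|\theta|^q$ with $q\ge1$, let $0\le t_1<t_2\le T_M$, and put $S=\sup_{[t_1,t_2]}\ul{g}{3/2}$. Since $\int\phi_R^{3/4}\le CR^2$, we have $\Vert h\Vert_{3/2}\le CR^{4/3}S$. The Sobolev inequality and $\Vert h\Vert_2^5\le\Vert h\Vert_{3/2}^3\Vert h\Vert_4^2$ turn \eqref{w1} into
\[
I'\le CR^3I-cR^{-4}S^{-3}I^{5/2},\qquad I=\int h^2 .
\]
As $R^3T_M\le1$, this implies $I(t_2)^{1/2}\le CR^{4/3}S(t_2-t_1)^{-1/3}$. The frame being arbitrary,
\begin{equation}\label{moser}
\ul{g(t_2)}{2}\le CR^{4/3}(t_2-t_1)^{-1/3}\sup_{[t_1,t_2]}\ul{g}{3/2}.
\end{equation}
Fix $t\le T_M$. Let $p_k=2(4/3)^k$, and let $N_k$ be the supremum of $\ul{\theta}{p_k}$ over $[(1-2^{-k})t,t]$. With $q=p_{k+1}/2$, inequality \eqref{moser} gives
\[
N_{k+1}\le\big(CR^{4/3}2^{k/3}t^{-1/3}\big)^{(3/4)^{k+1}}N_k .
\]
The exponents $(3/4)^{k+1}$, $k\ge0$, add up to $3$. Using \eqref{Lp} for $N_0$, we obtain
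\[
\Vert\theta(t)\Vert_\infty\le CR^4t^{-1}N_0\le CR^5t^{-1}\ul{\theta_0}{2}\qquad(t\le T_M).
\]
For $t\ge T_M$ the maximum principle gives $\Vert\theta(t)\Vert_\infty\le CR^{11}\ul{\theta_0}{2}$. Together with \eqref{Lp} and H\"older's inequality, this proves \eqref{bounds} with $C_M=CR^{11}$. The case $p=\infty$ is the maximum principle itself. \qed

\subsection{Passage to the limit}

We prove the existence statement and the first point of Theorem \ref{main}. In this subsection the constants may depend on $M$ and $u_0$, but not on $n$.

Write $u_0=\Rt\theta_0+c_0$. Let $\theta_0^n\in\mathcal D$ be a mollification of $\chi(\cdot/n)\theta_0$ at scale $1/n$. Then $\theta_0^n\to\theta_0$ in $L^2_{loc}$ and $\ul{\theta_0^n}{p}\le\ul{\theta_0}{p}$. The field $u_0^n=\Rt\theta_0^n+c_0$ equals $\Rp\theta_0^n+a_n$ for some $a_n\in\RR^2$. A change of frame with constant speed gives a regular solution $(\theta^n,u^n)$ with datum $\theta_0^n$ and $u^n=\Rp\theta^n+a_n$. Convolving the equation with $K^r$, we obtain the Serfati identity
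\begin{equation}\label{serfati}
u^n(t)-u_0^n=K_r*(\theta^n(t)-\theta_0^n)-\int_0^t\Big(\sum_j\partial_jK^r*(u_j^n\theta^n)+\Lambda K^r*\theta^n\Big)dt' .
\end{equation}
Write $u^n=\Rt\theta^n+c^n(t)$, so that $c^n(t)=b^n(t,0)$ and $c^n(0)=c_0$. We use \eqref{serfati} with $r=1$ at $x=0$. By \eqref{far}, \eqref{loggrowth} and Proposition \ref{apriori},
\[
|(c^n)'|\le C(1+|c^n|).
\]
The functions $c^n$ are thus uniformly bounded and uniformly Lipschitz on bounded intervals.

By Proposition \ref{apriori} and Lemma \ref{smooth}, each space derivative of $\theta^n$ is uniformly bounded for $t\ge t_0>0$. The equation then bounds $\partial_t\nabla^k\theta^n$ locally. Along a subsequence, $c^n\to c$ locally uniformly on $[0,\infty)$, and $\theta^n\to\theta$ locally uniformly on $(0,\infty)\times\RR^2$ with all space derivatives. By dominated convergence, $\Lambda\theta^n\to\Lambda\theta$ and $u^n\to u=\Rt\theta+c$ locally uniformly for $t>0$. So $\theta$ is a classical solution for $t>0$ and satisfies the first point of the theorem.

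Thanks to \eqref{far} and \eqref{loggrowth}, identity \eqref{serfati} passes to the limit for each $r$. By the same bounds, its integral term is $O(r^{-1}\log r)$ locally uniformly as $r\to\infty$. This proves the second equation in \eqref{eq}.

It remains to prove continuity at $t=0$. Let $0\le\eta\in\mathcal D$ and $t\le T_M$. The equation gives $|\int\eta(\theta^n(t)-\theta_0^n)|\le C_\eta t$, so $\theta(t)\to\theta_0$ weakly in $L^2_{loc}$. For $k>0$, the function $\beta_k(\sigma)=\sigma^2-(|\sigma|-k)_+^2$ is convex and $0\le\beta_k(\sigma)\le2k|\sigma|$. By \eqref{convex},
\[
\int\eta\beta_k(\theta^n(t))\le\int\eta(\theta_0^n)^2+C_\eta kt .
\]
The trajectories of $b^n$ starting at the origin stay in a fixed ball on $[0,T_M]$. In the corresponding frames, \eqref{w2} gives
\[
\int\eta(|\theta^n(t)|-k)_+^2\le C_\eta\int\phi_R(|\theta_0^n|-k)_+^2 .
\]
We add these inequalities and let $n\to\infty$, then $t\to0$, then $k\to\infty$. We find $\limsup_{t\to0}\int\eta\theta(t)^2\le\int\eta\theta_0^2$. Hence $\theta(t)\to\theta_0$ strongly in $L^2_{loc}$. Since $u=\Rt\theta+c$ and $c(0)=c_0$, also $u(t)\to u_0$ in $L^2_{loc}$.

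\subsection{Data with oscillations}

We prove the last two points of Theorem \ref{main}. Assume that $u_0\in L^2_{uloc}$. For $T>0$, $r\ge1$ and $0<\eps\le1/r$, the quantity
\[
U=\sup_{t\le T}\ \sup_x\ (1+\eps|x|)^{-1/2}\Vert u(t)\Vert_{L^2(B(x,1))}
\]
is finite by \eqref{loggrowth}. We have $1+\eps|x-y|\le(1+\eps|x|)(1+\eps|y|)$ and
\[
\int(r+|y|)^{-3}(1+\eps|y|)^{1/2}\,dy\le C/r .
\]
The limit of \eqref{serfati}, combined with \eqref{near} and \eqref{far}, therefore gives
\[
U\le\ul{u_0}{2}+C(M)\log(2r)+C(M)\,Tr^{-1}(1+U).
\]
Choosing $r=1+2C(M)T$ and letting $\eps\to0$ proves \eqref{ubound}.

Next, for $0<t_0<T$ and $r\ge1$, let $\mathcal E=\sup_y\int_{t_0}^T\int_{B(y,r)}D[\theta]$. It is finite because $\theta$ is bounded and Lipschitz in $x$ for $t\ge t_0$. Testing \eqref{locen} against $\chi((\cdot-y)/2r)$ and applying Lemma \ref{flux} to $u$, we get
\[
\mathcal E\le C(M,u_0,r,T)+Cr^{-1}\sup_{t\le T}\ul{u(t)}{2}\ \mathcal E .
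\]
For $r$ large this bounds $\mathcal E$ independently of $t_0$. For $\eta\in\mathcal D$ we have $\int D[\eta\theta]\le2\int\eta^2D[\theta]+C_\eta\ul{\theta}{2}^2$. It follows that $\theta\in X_T$.

Finally, let $\theta_0=\Lambda^sw_0$. By \eqref{osc} we may take $u_0=\Rp\theta_0\in L^2_{uloc}$, and \eqref{eq} becomes $u=\Rp\theta$. The constants now depend on $s$ and $\Vert w_0\Vert_{H^s_{uloc}}$. Put
\[
f=\theta(t)-\theta_0=-\nabla\cdot\int_0^tu\theta\,dt'-\Lambda\int_0^t\theta\,dt' .
\]
Let $\Delta_j$ and $S_j$, $j\in\mathbb Z$, be the Littlewood-Paley operators. By \eqref{bounds} and \eqref{ubound}, $S_jf\to0$ as $j\to-\infty$, and
\[
\ul{\Lambda^{-s}\Delta_jf}{2}\le C2^{-js}\min\big(1,\,2^jt\log(2+t)\big).
\]
Hence the series $w(t)=w_0+\sum_{j\in\mathbb Z}\Lambda^{-s}\Delta_jf$ converges in $L^2_{uloc}$. Its sum satisfies $\Lambda^sw=\theta$ and $\ul{w(t)-w_0}{2}\le C(t\log(2+t))^s$. Now \eqref{wbound} follows from \eqref{equiv}. Since $\Lambda^{s+1/2}w=\Lambda^{1/2}\theta$, we have $w\in X_T^s$. Theorem \ref{main} is proved. \qed

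\section{Norm inflation, the case $1\le p<2$}

We place $N$ small dipoles on a circle of radius $N$ and send them to its center. They have to travel over a distance much larger than their width, so we control them by a variational argument. The maximization of the Hamiltonian, combined with concentration-compactness, is classical in the stability theory of vortex pairs; see \cite{BNL} for the Euler equation and \cite{CQZZ} for the generalized SQG equation. Our formula for the speed is the analogue of one used by Iftimie, Sideris and Gamblin \cite{ISG}. Norm inflation of a different kind, in Sobolev spaces, is proved for $(SQG)$ in \cite{GL}. The notation of this section is independent of that of Section 5.

\subsection{A variational problem}

For $f\in L^1\cap L^2$ put
\[
m(f)=\int|f|,\qquad E(f)=\int f^2,\qquad
H(f)=\Vert\Lambda^{-1/2}f\Vert_2^2=\frac1{2\pi}\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy .
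\]
Splitting the kernel at $|x-y|=r$ and optimizing in $r$ gives
\begin{equation}\label{HmE}
H(f)\le H(|f|)\le Cm(f)E(f)^{1/2}.
\end{equation}
If $d$ is a $1$-Lipschitz function and $\rho>0$, there is $r\in(\rho,2\rho)$ such that
\begin{equation}\label{cut}
H(f)\le H(f\mathbf 1_{d<r})+H(f\mathbf 1_{d\ge r})+m(f)^2/\rho .
\end{equation}
Indeed, the set of $r$ with $d(x)<r\le d(y)$ has length at most $|x-y|$. The integral in $r$ of the absolute value of the cross term is thus at most $m(f)^2/\pi$.

Let $\mathcal A$ be the set of $f\in L^1\cap L^2$ which are odd in $x_2$ and satisfy $x_2f\ge0$ and $P(f):=\int x_2f<\infty$. For such $f$ we have $|\widehat f(\xi)|\le|\xi|P(f)$. Hence $H\le C(\rho^3P^2+E/\rho)$ for all $\rho>0$, that is, $H\le CP^{1/2}E^{3/4}$. With \eqref{HmE}, this shows that the quotient
\[
H\big/\big(m^{1/2}P^{1/4}E^{5/8}\big)
\]
is bounded on $\mathcal A\setminus\{0\}$. It is invariant under dilations and under multiplication by positive constants. By density it has a maximizing sequence $f_n\in\mathcal A\cap\mathcal D$ with $m(f_n)=E(f_n)=1$. With this normalization the quotient is at most $C\min(P^{-1/4},P^{1/4})$. After extraction, we may therefore assume that $P(f_n)\to P_0$ and $H(f_n)\to H_0$, with $P_0,H_0\in(0,\infty)$. We fix this sequence. Then
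\begin{equation}\label{var}
H(f)\le H_0\,m(f)^{1/2}\big(P(f)/P_0\big)^{1/4}E(f)^{5/8}\qquad\text{for all }f\in\mathcal A .
\end{equation}

\begin{lemm}\label{nearmax}
There are $V,c_0,R_0>0$ and, for each $\sigma\in(0,1/4]$, numbers $\eps_\sigma\in(0,1/2]$ and $R_\sigma$ with the following property. If $f\in\mathcal A$ satisfies
\[
m(f)\le1,\quad E(f)\le1,\quad P(f)\le(1+\eps_\sigma)P_0,\quad H(f)\ge(1-\eps_\sigma)H_0,
\]
then $\int|f|\,(\Rp f)_1\le-V$, and there is $z\in\RR$ such that, with $e_1=(1,0)$,
\[
\int_{B(ze_1,R_0)}|f|\ge c_0,\qquad\int_{B(ze_1,R_\sigma)}|f|\ge1-\sigma .
\]
\end{lemm}
\begin{proof}
For $r<1$, splitting the kernel at $r$ and $1/r$ gives
\[
H_0/2\le H(f)\le2r+r^{-1}\sup_y\int_{B(y,1/r)}|f| .
\]
So some ball of fixed radius carries a mass at least $c_0>0$. Since $P(f)\le2P_0$, this ball lies at a bounded distance from the $x_1$ axis. It is thus contained in some $B(ze_1,R_0)$.

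Since $E(f)\le1$, there is a fixed $c_1>0$ such that $B(ze_1,R_0)\cap\{x_2>c_1\}$ carries a mass at least $c_0/4$. The Riesz transforms are skew-adjoint, so the upper half of $f$ does not contribute to its own mean velocity. With $\bar y=(y_1,-y_2)$, we get
\[
\int|f|\,(\Rp f)_1=-\frac1\pi\iint_{x_2,y_2>0}\frac{x_2+y_2}{|x-\bar y|^3}f(x)f(y)\,dx\,dy\le-V
\]
for a fixed $V>0$.

Now apply \eqref{cut} with $d(x)=|x-ze_1|$ and $\rho\ge R_0$. The inner and outer pieces belong to $\mathcal A$. Let $m_1$ and $m_2$ be their masses. By \eqref{var} and H\"older's inequality with $\frac18+\frac14+\frac58=1$,
\[
(1-\eps_\sigma)H_0\le H_0(1+\eps_\sigma)^{1/4}\max(m_1,m_2)^{3/8}+1/\rho .
\]
If $\eps_\sigma$ and $1/\rho$ are small enough, then $\max(m_1,m_2)>1-\min(\sigma,c_0)$. As $m_2\le1-c_0$, we get $m_1\ge1-\sigma$. We take $R_\sigma=2\rho$.
\end{proof}

\subsection{Focusing of $N$ dipoles}

Fix an integer $N\ge3$, and let $O$ be the rotation of angle $2\pi/N$. Let $\lambda=\lambda_n$ and $\nu=\nu_n>0$ satisfy
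\[
\lambda\to\infty,\qquad\operatorname{supp}f_n\subset B(0,\lambda),\qquad\nu\lambda\to0 .
\]
Let $\Theta=\Theta_n$ be the global smooth solution of the rescaled $(SQG)$ equation
\[
\partial_t\Theta+\Rp\Theta\cdot\nabla\Theta+\nu\Lambda\Theta=0,\qquad
\Theta(0,x)=\sum_{j=0}^{N-1}f_n(O^jx-N\lambda e_1).
\]
The centers of the $N$ pieces are at mutual distance at least $2N\lambda\sin(\pi/N)\ge4\lambda$.

\begin{prop}\label{focus}
For all large $n$ there is a time $t\le t^*:=4N\lambda/V$ such that
\[
\int_{B(0,\lambda)}|\Theta(t)|^p\ge cN\qquad\text{for }1\le p\le2,
\]
where $c>0$ does not depend on $N$.
\end{prop}
\begin{proof}
Below, $o(1)$ refers to $n\to\infty$ with $N$ fixed, and is uniform in time.

\medskip\noindent{\it Step 1: symmetry and sign.} By uniqueness, $\Theta$ is odd in $x_2$ and invariant under $O$. It is therefore odd across both sides of the sector $S_+=\{0<\arg x<\pi/N\}$. Suppose that $\Theta(t)$ has a negative minimum over $S_+$ at a point $x$. For $\tau>0$ the function $e^{\tau\Delta}\Theta(t)$ vanishes on $\partial S_+$, so it is at least $\Theta(t,x)$ in $S_+$. The formula $\Lambda=c\int_0^\infty(1-e^{\tau\Delta})\tau^{-3/2}d\tau$ gives $\Lambda\Theta(t,x)\le0$, and so $\partial_t\Theta(t,x)\ge0$. Consequently $e^{-t}\Theta$ has no negative minimum on $[0,T]\times\overline{S_+}$, and $\Theta\ge0$ in $S_+$.

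Thus $x_2\Theta\ge0$ in $S=\{|\arg x|<\pi/N\}$. We also have $m(\Theta)\le N$, $E(\Theta)\le N$ and $\frac d{dt}H(\Theta)=-2\nu E(\Theta)$. Since $\nu t^*\to0$,
\begin{equation}\label{Hcons}
H(\Theta(t))=NH_0+o(1)\qquad(t\le t^*).
\end{equation}

\noindent{\it Step 2: the bootstrap.} Let $\Sigma=[1/2,4N]\times\{0\}$. Choose $\eta_0\in\mathcal D(S)$, even in $x_2$, with $0\le\eta_0\le1$ and $\eta_0=1$ near $\Sigma\cup\overline B(Ne_1,1)$. Put
\[
\eta=\eta_0(\cdot/\lambda),\qquad F=\eta\Theta,\qquad Z(t)=\int x_1|F(t)|\ge0 .
\]
Then $F\in\mathcal A$, $m(F)\le1$ and $E(F)\le1$. Moreover $F(0)=f_n(\cdot-N\lambda e_1)$ and $Z(0)\le(N+1)\lambda$.

Let $\sigma=\sigma(N)\le1/4$ be the number fixed in Step 3. For large $n$, let $t_n\in(0,t^*]$ be the largest time such that, on $[0,t_n]$,
\begin{equation}\label{B}
H(F)\ge(1-\eps_\sigma)H_0,\qquad P(F)\le(1+\eps_\sigma)P_0,\qquad Z\le2N\lambda .
\end{equation}
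For $t\le t_n$, Lemma \ref{nearmax} applied to $F(t)$ provides a number $z=z(t)\ge-R_0$. Since $Z\ge\frac34(z-R_\sigma)$, we have $z\le4N\lambda$ for large $n$.

If $z(t)\le\lambda/2$ for some $t\le t_n$, then $B(ze_1,R_0)\subset B(0,\lambda)$. H\"older's inequality gives $\int_{S\cap B(0,\lambda)}|\Theta(t)|^p\ge c$, where $c$ depends only on $c_0$ and $R_0$, and the conclusion follows by symmetry. We therefore assume that, along a subsequence, $z(t)e_1\in\lambda\Sigma$ for all $t\le t_n$, and we look for a contradiction.

\medskip\noindent{\it Step 3: the impulse controls the remainder.} There is $c_N>0$ such that $\eta=1$ on $B(ze_1,c_N\lambda)\subset S$. Apply \eqref{cut} to $\Theta$, with $\rho=\sqrt\lambda$ and with $d$ the distance to the set of the points $O^jze_1$. This gives a decomposition
\[
\Theta=\Theta_{in}+\Theta_{out},\qquad\Theta_{in}=\sum_jF_1\circ O^j,\qquad F_1=\Theta\mathbf 1_{B(ze_1,r)}\in\mathcal A,
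\]
with $\sqrt\lambda<r<2\sqrt\lambda$. Put
\[
\alpha=1-m(F_1)\in[0,\sigma],\qquad\beta=1-E(F_1)\in[0,1],\qquad\delta=\big(P(F)/P_0-1\big)_+ .
\]
Then $m(\Theta_{out})\le N\alpha$, $E(\Theta_{out})\le N\beta$ and $P(F_1)\le P(F)$. The pieces of $\Theta_{in}$ are at mutual distance at least $c_N\lambda$, so $H(\Theta_{in})=NH(F_1)+o(1)$. By \eqref{Hcons}, \eqref{cut} and \eqref{HmE},
\begin{equation}\label{lower}
H_0\le H(F_1)+C\sqrt N\,\alpha\sqrt\beta+o(1)\le H(F_1)+C\sqrt{N\sigma}\,(\alpha+\beta)+o(1).
\end{equation}
On the other hand, \eqref{var} gives
\[
H(F_1)\le H_0(1+\delta)\sqrt{(1-\alpha)(1-\beta)}\le H_0\Big(1+\delta-\frac{\alpha+\beta}2\Big).
\]
We fix $\sigma$ so that $C\sqrt{N\sigma}\le H_0/4$ in \eqref{lower}. Then
\begin{equation}\label{ab}
\alpha+\beta\le4\delta+o(1).
\end{equation}

\noindent{\it Step 4: the remainder controls the impulse.} The function $\varphi=x_2\eta$ satisfies $|\nabla^2\varphi|\le C_N/\lambda$ and $|\Lambda\varphi|\le C_N$. Since $K$ is odd,
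\[
\frac d{dt}P(F)=\frac12\iint K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\Theta(x)\Theta(y)\,dx\,dy-\nu\int\Theta\Lambda\varphi .
\]
The kernel of the double integral is bounded by $C_N/(\lambda|x-y|)$. Moreover $\nabla\varphi$ is constant on each ball $B(O^jze_1,c_N\lambda)$. The kernel is thus bounded by $C_N\lambda^{-2}$ when $x$ or $y$ lies in the support of $\Theta_{in}$. By \eqref{HmE}, \eqref{ab} and $\nu\lambda\to0$,
\[
\Big|\frac d{dt}P(F)\Big|\le C_N\Big(\frac{H(|\Theta_{out}|)}\lambda+\frac1{\lambda^2}+\nu\Big)\le\frac{C_N\delta+o(1)}\lambda .
\]
We have $\delta(0)=o(1)$ and $t_n\le4N\lambda/V$. Gronwall's lemma gives $\delta=o(1)$ on $[0,t_n]$, and so $\alpha+\beta=o(1)$. Thus $\Theta_{out}$ and $F-F_1=\eta\Theta_{out}$ tend to $0$ in $L^1\cap L^2$. With \eqref{lower}, we obtain on $[0,t_n]$
\begin{equation}\label{improved}
H(F)\ge H_0-o(1),\qquad P(F)\le P_0+o(1).
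\end{equation}

\noindent{\it Step 5: the dipoles move inwards.} The function $\zeta=x_1\eta$ is non-negative, and $|\nabla\zeta|+|\Lambda\zeta|\le C_N$. The convexity inequality \eqref{convex} for $|\Theta|$ gives
\[
Z'\le\int|\Theta|\,\Rp\Theta\cdot\nabla\zeta+C_N\nu .
\]
Since $\Vert\Theta_{out}\Vert_2=o(1)$, we may replace $\Theta$ by $\Theta_{in}$ up to an error $o(1)$. We have $\nabla\zeta=e_1$ on the support of $F_1$, and $\nabla\zeta=0$ on the other pieces. The velocity which those pieces induce on the support of $F_1$ is at most $C_N\lambda^{-2}$. By Lemma \ref{nearmax}, for large $n$,
\[
Z'\le\int|F_1|\,(\Rp F_1)_1+o(1)=\int|F|\,(\Rp F)_1+o(1)\le-V/2 .
\]
Together with \eqref{improved}, this shows that the three inequalities in \eqref{B} are strict at time $t_n$. Hence $t_n=t^*$. But then $Z(t^*)\le(N+1)\lambda-2N\lambda<0$, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

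Choose $\lambda=\lambda_n\to\infty$ with $\operatorname{supp}f_n\subset B(0,\lambda)$. Let $a=\eps$ if $p<2$, and $a=\lambda$ if $p=2$. Put $A=a\lambda^{2/p}$ and $\nu=1/A$. In both cases $\nu\lambda=\lambda^{1-2/p}/a\to0$. The function
\[
\theta(t,x)=A\,\Theta(A\lambda t,\lambda x)
\]
solves $(SQG)$, with a datum $\theta_0\in\mathcal D$. A unit ball meets at most one of the $N$ pieces of $\theta_0$, and $\Vert f_n\Vert_p\le1$ by interpolation. Therefore $\ul{\theta_0}{p}\le a$. By Proposition \ref{focus}, for large $n$ there is a time $t\le4N/(VA)\le\eps$ at which
\[
\Vert\theta(t)\Vert_{L^p(B(0,1))}\ge a(cN)^{1/p}.
\]
Since $N$ is arbitrary, both statements follow. \qed

\end{document}
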